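\documentclass[amsmath,amssymb,aps,prl,twocolumn,floatfix]{revtex4-1}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\mx}[1]{\mathsf{#1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\uK}{\,\mu\mathrm{K}}
\newcommand{\kB}{k_\mathrm{B}}
\newcommand{\TD}{T_\mathrm{D}}

\begin{document}

\title{Magneto-optical trapping of Er and Dy with one, two, or three laser beams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that a single running-wave beam of two colors can trap erbium and dysprosium at the same point and cool both in all three dimensions. It requires a tilted quadrupole field with three unequal gradients. In the harmonic approximation, the mean temperatures are below $8\uK$. Within the standard model of a spin-polarized narrow-line magneto-optical trap, we also find the minimum number of collimated beams in a quadrupole field: one for low-field seekers, two for high-field seekers, and three for nonmagnetic atoms. With ordinary coils, three beams from below hold the mixture in its lowest Zeeman states and reach the Doppler limit along every axis.
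\end{abstract}

\maketitle

Most experiments with ultracold atoms begin with a magneto-optical trap (MOT)~\cite{Raab}, whose six beams compete for optical access with microscopes, lattices, and tweezers. If radiation pressure from collimated beams is the only force, at least four of them are needed, and tetrahedral traps attain this number~\cite{Shimizu,Vangeleyn}. Pyramid and grating traps use one input beam, but optics near the atoms split it into four or more waves~\cite{Lee,Nshii}. Trapping with a pair of focused beams has also been reported~\cite{Chesman}.

On a narrow line, gravity and the magnetic force are large enough to replace some of the light~\cite{Katori,Frisch,Dreon}. Ilzh\"ofer \emph{et al.} used this to trap erbium (Er) and dysprosium (Dy) together with five beams, at about $10\uK$~\cite{Ilzhoefer}. Their geometry served as the first step toward dipolar quantum mixtures~\cite{Trautmann} and has been adopted for ytterbium tweezers~\cite{Karim}. Berglund \emph{et al.} had earlier confined low-field-seeking Er atoms with one blue-detuned beam~\cite{Berglund}, and Duim \emph{et al.} recently did so with titanium~\cite{Duim}. These one-beam traps cool mainly along the beam. The axial and transverse temperatures were $3.9$ and $48\uK$ for Er, and $1.1$ and $10\uK$ for Ti. Both experiments added transverse beams to cool all three directions.

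Here we ask how many beams are needed to confine and damp every direction of motion. We derive a necessary and sufficient condition for a one-beam MOT. It shows what the earlier one-beam traps lacked, and it leads to an Er-Dy trap whose calculated transverse temperatures are at most about twice the axial one. We then construct traps with two and three beams. Together, these results fix the minimum number of collimated beams in a static quadrupole field:
\begin{equation}
N_\mathrm{min}=
\begin{cases}
1 & \text{for low-field seekers},\\
2 & \text{for high-field seekers},\\
3 & \text{for nonmagnetic atoms}.
\end{cases}
\label{eq:min}
\end{equation}
All results are analytical and refer to the model stated below.

The idea of cooling three coupled degrees of freedom with one beam is known for conservative traps. It works for ions with nondegenerate modes~\cite{Itano}, and for magnetically trapped atoms through motional mixing~\cite{Donnan} or photon reabsorption~\cite{Schmidt}. In a MOT the situation differs, because the same light also supports the atom and supplies a spring force, which is in general not conservative.

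We use the two-level model of Refs.~\cite{Berglund,Dreon} at low saturation. Table~\ref{tab} lists the atomic data. In a field of modulus $B$ and direction $\vc b$, optical pumping holds the atom in the stretched state $m_J=\sigma J$. Light on the blue side of the zero-field line selects the low-field seeker, $\sigma=+1$, and light on the red side selects the high-field seeker, $\sigma=-1$. The state has energy $\sigma\mu B$. Its closed $J\to J+1$ transition has width $\Gamma$ and wavenumber $k$, and is shifted by $\sigma\mu'B/\hbar$. We assume $\mu'>0$, as is the case for Er and Dy.

The beams are plane waves with directions $\vc n_i$, intensities $I_i$, and detunings $\Delta_i$, and their forces add without interference. An atom of mass $m$ then obeys
\begin{align}
\ddot{\vc r}&=\vc g-\sigma\frac{\mu}{m}\nabla B+\sum_i a_i\vc n_i ,\label{eq:motion}\\
a_i&=\frac{\hbar k\Gamma}{2m}\,\frac{p_i\,I_i/I_\mathrm{sat}}{1+4\delta_i^2/\Gamma^2},\nonumber
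\end{align}
with local detunings $\delta_i=\Delta_i-\sigma\mu'B/\hbar-k\,\vc n_i\cdot\dot{\vc r}$. The fraction of a beam that drives the closed transition is
\begin{equation}
p=\tfrac12\left(1-|\vc e\cdot\vc b|^2+h\,\vc n\cdot\vc b\right).
\label{eq:pol}
\end{equation}
Here $\vc e$ is the polarization vector and $h\in[-1,1]$ is its degree of circular polarization, counted positive for the helicity that drives the transition when $\vc n=\vc b$. By choosing $I_i$ and $\Delta_i$, one can set $a_i$ and $\delta_i$ at a given point freely, and separately for each species.

A quadrupole field is $\vc B=\mx G\vc r$, with $\mx G$ symmetric and traceless. Differentiating $B^2=\vc r^T\mx G^2\vc r$ gives
\begin{equation}
\nabla B=\mx G\vc b,\qquad
\nabla\nabla B=\mx G(1-\vc b\vc b^T)\mx G/B\ \ge 0 .
\label{eq:hess}
\end{equation}

Small displacements $\vc x$ from an equilibrium follow $\ddot{\vc x}+\mx C\dot{\vc x}+\mx K\vc x=\boldsymbol\xi$, where
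\begin{align}
\mx C&=\sum_i\gamma_i\,\vc n_i\vc n_i^T,\qquad
\gamma_i=-\frac{8ka_i\delta_i}{\Gamma^2+4\delta_i^2},\label{eq:C}\\
\mx K&=\mx W+\sum_i\vc n_i\Big(\frac{\sigma\mu'\gamma_i}{\hbar k}\nabla B-a_i\nabla\ln p_i\Big)^{T},\label{eq:K}
\end{align}
and $\mx W=\sigma(\mu/m)\nabla\nabla B$. For $\delta_i<0$ we can write $\gamma_i=\hbar ka_i/\kB T_0(\delta_i)$, with
\begin{equation}
T_0(\delta)=\TD\,\frac{\Gamma^2+4\delta^2}{4\Gamma|\delta|}\ \ge\ \TD=\frac{\hbar\Gamma}{2\kB}.
\end{equation}
The recoil noise has correlations $\langle\boldsymbol\xi(t)\boldsymbol\xi(0)^T\rangle=2\mx D\,\delta(t)$. Absorption and circular-dipole emission give
\begin{equation}
\mx D=\frac{\hbar k}{2m}\sum_i a_i\Big(\vc n_i\vc n_i^T+\frac{3+\vc b\vc b^T}{10}\Big).
\label{eq:D}
\end{equation}
Temperatures are defined by $\kB T_j=m\langle\dot x_j^2\rangle$ in the stationary state of this linear equation.

We call an equilibrium a \emph{stable MOT} if all six roots of $\chi(s)=\det(s^2+s\mx C+\mx K)$ have negative real part. By Lyapunov's theorem it then attracts all nearby solutions of Eq.~\eqref{eq:motion} exponentially, and it survives small errors in the parameters. Our test is the Hermite--Biehler theorem~\cite{Gantmacher}. Write $\chi(i\omega)=E(\omega^2)+i\omega\,O(\omega^2)$. The roots are stable if and only if the quadratic $O$ has a positive leading coefficient and real zeros $0<o_1<o_2$, with
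\begin{equation}
E(0)>0,\qquad E(o_1)<0,\qquad E(o_2)>0 .
\label{eq:HB}
\end{equation}

\begin{table}[t]
\caption{Atomic data~\cite{Ilzhoefer,Dreon,NIST} and calculated operating points at $B=1$\,G. Here $a$ is the net acceleration by the light and $\gamma=\hbar ka/\kB T_0$. The one-beam trap has $G_0=12$\,G/cm. Temperatures are in the harmonic approximation.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & \multicolumn{2}{c}{$^{168}$Er} & \multicolumn{2}{c}{$^{164}$Dy}\\
\colrule
$J$ & \multicolumn{2}{c}{6} & \multicolumn{2}{c}{8}\\
$2\pi/k$ (nm) & \multicolumn{2}{c}{583} & \multicolumn{2}{c}{626}\\
$\Gamma/2\pi$ (kHz) & \multicolumn{2}{c}{190} & \multicolumn{2}{c}{136}\\
$\mu,\ \mu'$ ($\mu_\mathrm{B}$) & \multicolumn{2}{c}{6.98, 1.38} & \multicolumn{2}{c}{9.93, 1.68}\\
$mg/\mu$ (G/cm) & \multicolumn{2}{c}{4.23} & \multicolumn{2}{c}{2.90}\\
$\TD$ ($\mu$K) & \multicolumn{2}{c}{4.56} & \multicolumn{2}{c}{3.26}\\
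\colrule
beams & 1 & 3 & 1 & 3\\
$|\nabla B|$ (G/cm) & 10.5 & 4.3 & 10.5 & 4.3\\
$a/g$ & 1.48 & 2.02 & 2.61 & 2.48\\
$\delta/\Gamma$ & $-1$ & $-1$ & $-1.5$ & $-1$\\
$\Delta/2\pi$ (MHz) & $+1.74$ & $-2.12$ & $+2.15$ & $-2.49$\\
$I/I_\mathrm{sat}$ per beam & 0.060 & 0.11 & 0.31 & 0.21\\
$\gamma$ (s$^{-1}$) & 210 & 286 & 361 & 458\\
$\Omega$ (s$^{-1}$) & 183 & & 221 & \\
$\kappa/\Omega^2$ & 7.39 & & 11.43 & \\
$T_x$ ($\mu$K) & $\le6.7$ & 5.7 & $\le6.6$ & 4.1\\
$T_y$ ($\mu$K) & $\le10.8$ & 5.7 & $\le10.9$ & 4.1\\
$T_z$ ($\mu$K) & 5.7 & 5.7 & 5.4 & 4.1\\
$\mu'|\nabla B|/ma$ & 0.33 & 0.10 & 0.23 & 0.10\\
\end{tabular}
\end{ruledtabular}
\end{table}

We first consider one beam, of any direction and polarization, in any static field. Take $z$ along the beam, and choose $x$ and $y$ to diagonalize the transverse block of $\mx W$, with eigenvalues $w_1\le w_2$. The light enters only the last row of $\mx K$, so that
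\begin{equation}
\mx K=\begin{pmatrix}w_1&0&c_1\\0&w_2&c_2\\c_1'&c_2'&w_3\end{pmatrix},\qquad
\mx C=\diag(0,0,\gamma).
\label{eq:K1}
\end{equation}
The polynomials in the stability test are
\begin{align*}
O(X)&=\gamma(w_1-X)(w_2-X),\\
E(X)&=(w_1-X)(w_2-X)(w_3-X)\\
&\quad-c_1c_1'(w_2-X)-c_2c_2'(w_1-X).
\end{align*}
Hence $o_j=w_j$, $E(w_1)=-c_1c_1'(w_2-w_1)$, and $E(w_2)=c_2c_2'(w_2-w_1)$. By Eq.~\eqref{eq:HB}, one beam gives a stable MOT if and only if
\begin{equation}
\begin{gathered}
\gamma>0,\qquad 0<w_1<w_2,\\
c_1c_1'>0,\qquad c_2c_2'>0,\qquad
w_3>\frac{c_1c_1'}{w_1}+\frac{c_2c_2'}{w_2}.
\end{gathered}
\label{eq:crit}
\end{equation}

This criterion rules out two natural choices. First, one beam cannot trap a high-field seeker in any quadrupole field, because Eq.~\eqref{eq:hess} makes $w_1\le0$.

Second, a vertical beam cannot give a stable MOT in an axially symmetric quadrupole, however the coils are tilted. Force balance requires $\nabla B=\mx G^2\vc r/B$ to be vertical, which puts the atom in the vertical plane through the coil axis. This is a mirror plane of $B$, so its normal is an eigenvector of $\mx W$. Then either $w_1=w_2$ or one $c_j$ vanishes. At least one mode has no linear friction and can lose its recoil energy only through anharmonic coupling. This is consistent with the high transverse temperatures of Refs.~\cite{Berglund,Duim}.

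The remedy is a quadrupole without a vertical mirror plane. With $z$ vertical, we take
\begin{equation}
\mx G=G_0\begin{pmatrix}3&2&1\\2&-4&2\\1&2&1\end{pmatrix}.
\label{eq:G1}
\end{equation}
Its principal gradients are $(0.75,\,4.27,\,-5.02)\,G_0$. Two orthogonal anti-Helmholtz pairs along principal axes produce such a field. On the two rays where $\vc b=\pm(-2,1,4)/\sqrt{21}$, the gradient $\nabla B=\pm q\hat{\vc z}$ is vertical, with $q=4G_0/\sqrt{21}$.

Let $\sigma=+1$, and send the beam along $\nabla B$. The forces balance at $a=\mu q/m\pm g$. The upward beam works at any gradient and leaves the top of the chamber free. The downward beam needs $q>mg/\mu$ and scatters fewer photons. Neither ray depends on $m$ or $\mu$, so the two detunings can place Er and Dy at the same point.

We choose the linear polarization $\vc e=(1,2,0)/\sqrt5$, perpendicular to $\vc b$. Then $p=1/2$ and $\nabla p=0$, and Eqs.~\eqref{eq:hess} and \eqref{eq:K} give
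\begin{equation}
\mx K=\Omega^2\begin{pmatrix}14&0&8\\0&24&-4\\8&-4&110/21\end{pmatrix}+\kappa\,\hat{\vc z}\hat{\vc z}^T,
\label{eq:Kex}
\end{equation}
with $\Omega^2=\mu G_0^2/mB$ and $\kappa=\gamma\mu'q/\hbar k$. Since $8^2/14+4^2/24=110/21$, the last inequality of Eq.~\eqref{eq:crit} reduces to $\kappa>0$. The trap is therefore stable for every $\delta<0$ and every $\mu>0$. This proves the first line of Eq.~\eqref{eq:min}.

Stability alone does not make the sample cold, so we now calculate the temperatures. The calculation holds for any stable one-beam trap with $c_j'=c_j$. Let $\mx X=\langle\vc x\vc x^T\rangle$, $\mx L=\langle\vc x\dot{\vc x}^T\rangle$, and $\mx V=\langle\dot{\vc x}\dot{\vc x}^T\rangle$. Their time derivatives vanish when $\mx L$ is antisymmetric and
\begin{align}
\mx X\mx K&=\mx V-\mx L\mx C,\label{eq:L1}\\
\mx K\mx L-\mx L\mx K+\mx C\mx V+\mx V\mx C&=2\mx D.\label{eq:L2}
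\end{align}
The trace of Eq.~\eqref{eq:L2} reads $\gamma V_{zz}=\hbar ka/m$, which gives $T_z=T_0$.

For the transverse directions we use that the stationary covariance, a time integral of the propagated noise, increases with $\mx D$ in the matrix order. Replacing $\vc b\vc b^T$ by $1$ in Eq.~\eqref{eq:D} thus gives upper bounds. In units where $\kB T_0/m=1$, the enlarged noise is $\mx D=\gamma\diag(1/5,1/5,7/10)$. Define
\begin{gather*}
\Lambda=\frac{c_1^2+c_2^2}{w_2-w_1},\qquad
\zeta=\frac{2w_3-w_1-w_2}{w_2-w_1},\\
\eta_1=\frac{w_3-w_1-\Lambda}{c_1},\qquad
\eta_2=\frac{w_3-w_2+\Lambda}{c_2}.
\end{gather*}
The $xx$, $yy$, and $xy$ components of Eq.~\eqref{eq:L2} yield
\begin{equation*}
L_{zx}=\frac{\gamma}{5c_1},\qquad L_{zy}=\frac{\gamma}{5c_2},\qquad L_{xy}=\frac{\gamma\Lambda}{5c_1c_2}.
\end{equation*}
The other three yield $V_{xz}=-\eta_1/5$, $V_{yz}=-\eta_2/5$, and $V_{zz}=11/10$. By Eq.~\eqref{eq:L1}, the matrix $\mx K(\mx V-\mx L\mx C)=\mx K\mx X\mx K$ is symmetric. This means
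\begin{align*}
(w_2-w_1)V_{xy}&=c_1V_{yz}-c_2V_{xz},\\
c_1(V_{xx}-V_{zz})&=(w_1-w_3)V_{xz}-c_2V_{xy}+\gamma w_1L_{zx},
\end{align*}
together with the second relation for $x\leftrightarrow y$, $1\leftrightarrow2$. Substituting, and using $c_1\eta_1+c_2\eta_2=2w_3-w_1-w_2$, we obtain
\begin{equation}
\frac{T_{x,y}}{T_0}\le\frac{11}{10}
+\frac15\Big(\eta_{1,2}^2+\frac{\gamma^2w_{1,2}}{c_{1,2}^2}\pm\zeta\Big).
\label{eq:T}
\end{equation}

Equation~\eqref{eq:T} gives two design rules. The optical spring must tune the axial motion close to the transverse modes, so that the $\eta_j$ are small. The couplings must also be strong enough that the friction does not freeze the axial motion. The field of Eq.~\eqref{eq:G1} meets both rules for both species at once. In units of $\Omega^2$ it has $\eta_1=(w_3-22)/8$, $\eta_2=(16-w_3)/4$, and $\zeta=(w_3-19)/5$.

Table~\ref{tab} gives an operating point with a downward beam. The largest principal gradient is 60\,G/cm, and the atoms sit 1.1\,mm from the field zero. With $w_3=12.63$ for Er and $16.67$ for Dy, we find $T_x/T_z\le1.18$ and $1.22$, and $T_y/T_z\le1.90$ and $2.01$. The mean $(T_x+T_y+T_z)/3$ is below $7.8\uK$ for both species.

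Next we turn to high-field seekers, the states used in the five-beam MOT. For two beams, the direction normal to both receives no light force, and the field repels the atom along it. A stable MOT nevertheless exists. A displacement out of the plane changes the scattering rates, so the light moves the atom within the plane. The off-diagonal field curvature then turns this motion into a restoring force, much as a moving cart balances an inverted pendulum.

For an explicit example, we use axes tied to the apparatus and orient them relative to gravity afterwards. The beams propagate along $\vc n_\pm=(\pm1,0,1)/\sqrt2$, with circular polarization $h=-1$, equal friction $\gamma$, and $a_\pm=a/\sqrt2$. An ordinary coil pair with axis $(1,2,2)/3$ gives
\begin{equation}
\mx G=G_0\begin{pmatrix}2&-2&-2\\-2&-1&-4\\-2&-4&-1\end{pmatrix}.
\end{equation}
We place the atom where $\vc b=\hat{\vc z}$, so that $\nabla B=-G_0(2,4,1)$. From $p_\pm=(1-\vc n_\pm\cdot\vc b)^2/4$ we get $\nabla\ln p_\pm=\mp2(\sqrt2+1)(G_0/B)(2,-2,-2)$. With $\Omega$ defined as before, Eqs.~\eqref{eq:hess}--\eqref{eq:K} give $\mx C=\gamma\diag(1,0,1)$ and
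\begin{equation}
\frac{\mx K}{\Omega^2}=\begin{pmatrix}2\beta-8&2-2\beta&-4-2\beta\\2&-5&-8\\2U-4&4U-8&U-20\end{pmatrix},
\end{equation}
where $\beta=2(\sqrt2+1)ma/\mu G_0$ and $U=\sqrt2\,\gamma\mu'G_0/\hbar k\Omega^2$.

Choose $\beta=30$ and $\gamma=20\,\Omega$, and measure $s$ in units of $\Omega$. Expanding the determinant gives
\begin{align*}
O(X)&=20\left[2X^2-(U+22)X+27(U-4)\right],\\
E(X)&=U(X^2-207X+1296)\\
&\quad+X(3404+427X-X^2).
\end{align*}
Let $U\ge400$. Then $O(27)=15120>0$ and $O(30)=20(1032-3U)<0$. Hence $27<o_1<30$, and the sum of the zeros gives $U/2-19<o_2<U/2$. Clearly $E(0)>0$. On the interval $[27,30]$ we have $E\le-3564\,U+459420<0$. At the second zero,
\begin{align*}
E(o_2)/o_2&>o_2(U+427-o_2)-207U\\
&>U^2/4-3U-8113>0 .
\end{align*}
Equation~\eqref{eq:HB} holds, and the trap is stable.

These values are available for any $\mu>0$. The choice $\beta=30$ means $ma=6.21\,\mu G_0$. Force balance then requires $\vc g=(\mu G_0/m)(2,4,-5.21)$, which fixes the orientation and gives $G_0=0.146\,mg/\mu$. The inequality $U\ge400$ is equivalent to $B\ge200\,\mu\hbar^2k^2/m\mu'^2$. Since $\gamma$ can take any positive value up to $\sqrt2\,ka/\Gamma$, a detuning with $\gamma=20\,\Omega$ exists for $B\ge5.2\,m\Gamma^2/\mu k^2$. A field of 3.7\,G satisfies both conditions for Er or Dy. As one beam was excluded above, the second line of Eq.~\eqref{eq:min} follows. This example holds one species at a time and is soft, with $\Omega$ between 4 and 5\,s$^{-1}$. Its purpose is to settle the minimum.

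The restriction to quadrupole fields matters here. With a hexapole added, the upward beam alone can hold high-field seekers. Take $\vc B=\nabla\Phi$ with
\begin{equation*}
\Phi=B_0z+G(x^2+y^2-2z^2)/4+\Phi_3 .
\end{equation*}
For any traceless symmetric $\mx S$ there is a harmonic cubic with $\partial_z\Phi_3=\vc r^T\mx S\vc r/2$, namely
\begin{equation*}
\Phi_3=\frac z2\sum_{j,l}S_{jl}x_jx_l+\frac{S_{zz}z^3}{6}+\sum_jS_{jz}\Big(\frac{x_jz^2}{2}-\frac{x_j^3}{6}\Big),
\end{equation*}
where $j,l$ run over $x,y$. At the origin, $\nabla B=-G\hat{\vc z}$ and $\nabla\nabla B=\mx S+(G^2/4B_0)\diag(1,1,0)$. The $w_{1,2}$ and $c_{1,2}$ can thus be prescribed freely. Horizontal linear polarization gives $c_j'=c_j$ and
\begin{equation*}
w_3=\frac{\gamma\mu'G}{\hbar k}-w_1-w_2-\frac{\mu G^2}{2mB_0}.
\end{equation*}
Fix $0<w_1<w_2$ and $c_j\ne0$ up to a common factor. For a small factor and large $B_0$, Eq.~\eqref{eq:crit} holds for both species together.

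Finally, we show that three beams trap the mixture in the field used in Ref.~\cite{Ilzhoefer}, $\vc B=G(x/2,y/2,-z)$ with $z$ vertical. The atoms have $\sigma=-1$ and sit below the zero, where $\vc b=\hat{\vc z}$. Three equal beams point upward at an angle $\theta$ to the vertical, with azimuths $120^\circ$ apart. They supply the net acceleration $a=g+\mu G/m$, so that $a_i=a/(3\cos\theta)$.

Each polarization is elliptical, with a horizontal major axis, an axis ratio of 2, and $h=-4/5$. Equation~\eqref{eq:pol} gives $p=(2-\cos\vartheta)^2/10$ when $\vc b$ lies in the vertical plane of the beam, at an angle $\vartheta$ to it. Tilting $\vc b$ out of that plane has no first-order effect. A displacement $\rho$ along the beam's horizontal direction lowers $\vartheta$ by $G\rho/2B$ and weakens the push. Summing over the beams, we find that $\mx K$ and $\mx C$ are diagonal and symmetric under $x\leftrightarrow y$, with
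\begin{align}
K_{xx}&=\frac{G}{2B}\Big[\frac{a\sin^2\theta}{\cos\theta\,(2-\cos\theta)}-\frac{\mu G}{2m}\Big],&
K_{zz}&=\frac{\gamma\mu'G}{\hbar k},\nonumber\\
C_{xx}&=\frac{\gamma\sin^2\theta}{2\cos\theta},&
C_{zz}&=\gamma\cos\theta,
\end{align}
where $\gamma=\hbar ka/\kB T_0$. The three oscillators are independent, so $\kB T_j=mD_{jj}/C_{jj}$, or
\begin{equation}
\frac{T_{x,y}}{T_0}=\frac12+\frac{3}{10\sin^2\theta},\qquad
\frac{T_z}{T_0}=\frac12+\frac{1}{5\cos^2\theta}.
\end{equation}

At $\cos^2\theta=2/5$, that is $\theta=50.8^\circ$, all three temperatures equal $T_0$. The coefficient of $a$ in the bracket is then $0.694$. Since $a>\mu G/m$, the trap is stable for every gradient, every $\delta<0$, and every $\mu\ge0$. At the operating point of Table~\ref{tab}, the horizontal frequency is 7\,Hz for both species, and the vertical frequencies are 59\,Hz for Er and 86\,Hz for Dy. For $\mu=0$, two beams cannot suffice, because a coordinate normal to both has neither friction nor a restoring force. This completes the proof of Eq.~\eqref{eq:min}.

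Additional beams would not lower this temperature. Consider any number of beams with $\delta_i<0$ and symmetric $\mx K$, which includes the five- and six-beam geometries. The trace of Eq.~\eqref{eq:L2} gives
\begin{equation}
m\tr(\mx C\mx V)=\sum_i\gamma_i\,\kB T_0(\delta_i)\ \ge\ \kB\TD\tr\mx C .
\end{equation}
As $\mx C\ge0$, the hottest direction is at least at $\TD$. The three-beam trap attains this bound at $\delta=-\Gamma/2$.

The assumptions of the model can be checked at the operating points of Table~\ref{tab}. The excited fraction, $m\sum_ia_i/\hbar k\Gamma$, is at most 1.2\%. The neglected magnetic force on the excited state is of relative order $10^{-3}$. The two open transitions have relative strengths $1/(J+1)$ and $1/[(J+1)(2J+1)]$, and lie about 1.7 and 3.4\,MHz or more from the closed one. At the trap center they account for less than 0.2\% of the scattering.

The harmonic approximation is the weakest assumption. For a cloud at temperature $T_0$, the relative variance of the light force due to the Zeeman shift is $\mu'|\nabla B|/ma$. With three beams it is 0.10, as in a five-beam MOT at the same gradient. With one beam it is 0.23--0.33, so sizable anharmonic corrections to those temperatures are possible. The stability results do not depend on this approximation.

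Our temperatures also omit laser noise, multiple scattering, and collisions, which raise measured values~\cite{Dreon}. They should not be read as a measured gain over the $10\uK$ of Ref.~\cite{Ilzhoefer}. We have not calculated capture rates or atom numbers. We expect the one-beam trap to be loaded from a preceding stage, as in Refs.~\cite{Berglund,Duim}.

In summary, the five beams of the Er-Dy MOT can be reduced to one while keeping confinement and friction in every direction, provided the atoms are low-field seekers and the quadrupole has no vertical mirror plane. High-field seekers need exactly two beams in a quadrupole field, and nonmagnetic atoms need three. The three-beam trap keeps the coils and Zeeman states of the five-beam MOT and leaves the top and all horizontal directions free. The one-beam prediction can be tested in existing blue-detuned traps by adding a second coil pair and measuring the transverse temperatures as the mirror symmetry is broken.

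\end{document}
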